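\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{theorem}[prop]{Theorem}

\newcommand{\Irr}{\mathrm{Irr}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\sh}{\mathrm{sh}}
\newcommand{\pp}{\mathbb{P}}

\begin{document}

\title[Sorting and tensor products]{Sorting random words and the decomposition of tensor products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Card shuffling, tensor product, exchangeable word, RSK correspondence}


\begin{abstract}
Fulman proved that a restriction-induction Markov chain on the irreducible representations of the symmetric group has, after $r$ steps from the trivial representation, the same distribution as the Robinson-Schensted-Knuth shape of a deck shuffled $r$ times. We give a short proof of this theorem, for an arbitrary mixture of parabolic subgroups. Both distributions are read off from one function: the chance that a given permutation fixes $r$ independent random words. The proof uses no descent algebra, no Mackey formula, no Hopf algebras, and no diagonalization of the chain. We also give a direct proof of Fulman's bound on tensor powers for general finite groups.
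\end{abstract}

\maketitle

\section{Introduction} \label{intro}

By a classical theorem of Burnside, each irreducible character of a finite group $G$ occurs in some power of any given faithful character. Fulman \cite{F2} studied the proportions in which they occur in the powers of a permutation character, and found that for the symmetric group the answer is given by card shuffling. The purpose of this paper is to give a simpler proof of that discovery.

We write $\Irr(G)$ for the set of irreducible representations of $G$, $\chi^{\rho}$ for the character of $\rho$, and $\pi(\rho)=\dim(\rho)^2/|G|$ for Plancherel measure. Class functions carry the inner product
\[ \langle f_1,f_2 \rangle = \frac{1}{|G|} \sum_{g \in G} \overline{f_1(g)} f_2(g), \]
and $g^G$ is the conjugacy class of $g$. The first theorem of \cite{F2} holds for all groups, and is proved in a few lines in Section \ref{general}.

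\begin{theorem}[{\cite[Theorem 1.1]{F2}}] \label{main1}
Let $G$ be a nontrivial finite group, $H$ a subgroup, and $\beta=\max_{g \neq 1} |g^G \cap H|/|g^G|$. For every integer $r \geq 0$,
\[ \sum_{\rho \in \Irr(G)} \left| \Big(\frac{|H|}{|G|}\Big)^r \dim(\rho) \langle \chi^{\rho}, (\Ind_H^G(1))^r \rangle - \pi(\rho) \right| \leq |G|^{1/2} \beta^r. \]
\end{theorem}

The measure being compared with $\pi$ is the $r$-step distribution of a Markov chain $J$ on $\Irr(G)$, which starts at the trivial representation and moves by restricting to $H$ and inducing back. The main theorem of \cite{F2} concerns $G=S_n$, with $H$ a parabolic subgroup which may be chosen at random at each step. It says that this measure is also the distribution of the Robinson-Schensted-Knuth (RSK) shape of a deck after $r$ shuffles. For $H=S_{n-1}$ the shuffle is top to random. The full statement is Theorem \ref{main2} below.

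We know of two earlier proofs. Fulman diagonalizes $J$, and uses Solomon's theorem \cite{So} to expand the iterated shuffle in a basis of the descent algebra. He then invokes the fact \cite{So}, \cite{BBHT} that the structure constants of this algebra also govern products of permutation characters, and finishes with a count of tableaux. Pang \cite{P} realizes the algebra of symmetric functions as a subquotient of the Malvenuto-Reutenauer Hopf algebra, lifts $J$ to a new chain on permutations, and compares that chain with shuffling by means of the internal product of noncommutative symmetric functions. (Her lift carries further information, which we do not recover.) Related identities of Britnell and Wildon \cite{BW} also rest on Solomon's homomorphism.

Our argument is as follows. An inverse shuffle writes a random label on each card and sorts the deck by label. Doing this $r$ times amounts to sorting once, by $r$-tuples of labels. If $w$ is any random labeling whose distribution is invariant under permuting the cards, then the sorted deck has shape $\lambda$ with probability
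\[ \frac{\dim(\lambda)}{n!} \sum_{g \in S_n} \chi^{\lambda}(g) \, \pp(g \mbox{ fixes } w). \]
A permutation which fixes one labeling with probability $f(g)$ fixes $r$ independent labelings with probability $f(g)^r$, and this is where the tensor power comes from. Thus neither the iterated shuffle nor the tensor power has to be expanded, and there are no structure constants to match. Beyond elementary character theory, we quote only the RSK bijection and Young's rule, both of which are also used in \cite{F2}.

We end the introduction with the sources of these ideas. First, the sorting step is the principle of radix sort. It was applied to riffle shuffles by Aldous and Diaconis \cite{AD} and Bayer and Diaconis \cite{BaD}, and the same mechanism lies behind combinatorial proofs of Solomon's theorem for $S_n$ \cite{GR}, \cite{Bi}. Second, the closest model for our argument is Stanley's treatment of labels which are independent from card to card \cite[Theorem 2.4 and Corollary 3.5]{St2}. Third, the count of tableaux in Lemma \ref{shape} is the one with which Fulman's proof ends (see also \cite{F1}), and Lemma \ref{chain} is standard (compare \cite{BW}, \cite{F3}). What we add is to state the count for all exchangeable labelings in terms of $\pp(g \mbox{ fixes } w)$, so that independence does the work of Solomon's homomorphism.

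\section{General groups} \label{general}

This section computes the powers of $J$ and proves Theorem \ref{main1}. For a subgroup $H$ of $G$, let $f_H(g)$ be the proportion of cosets of $H$ fixed by $g$. The coset $tH$ is fixed when $t^{-1}gt \in H$, and $t^{-1}gt$ is uniform on $g^G$ when $t$ is uniform on $G$. Hence
\[ f_H(g) = \frac{|H|}{|G|} \Ind_H^G(1)[g] = \frac{|g^G \cap H|}{|g^G|}. \]
Summing one conjugacy class at a time gives, for any class function $\phi$ on $G$,
\begin{equation} \label{sum}
\sum_{h \in H} \phi(h) = \sum_{g \in G} f_H(g) \phi(g).
\end{equation}

The chain of \cite{F2} associated to $H$ has transition probabilities
\[ J_H(\rho,\sigma) = \frac{|H|}{|G|} \frac{\dim(\sigma)}{\dim(\rho)} \sum_{\tau \in \Irr(H)} \kappa(\tau,\rho) \kappa(\tau,\sigma), \]
where $\kappa(\tau,\rho)$ is the multiplicity of $\tau$ in the restriction of $\rho$ to $H$.

\begin{lemma} \label{chain}
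Given probabilities $p_H$ on the subgroups of $G$, put $J=\sum_H p_H J_H$ and $f=\sum_H p_H f_H$. Then for all $r \geq 0$,
\[ J^r(\rho,\sigma) = \frac{\dim(\sigma)}{\dim(\rho)} \langle \chi^{\sigma}, f^r \chi^{\rho} \rangle. \]
\end{lemma}

\begin{proof}
The sum over $\tau$ equals $\frac{1}{|H|} \sum_{h \in H} \overline{\chi^{\sigma}(h)} \chi^{\rho}(h)$, so (\ref{sum}) gives the case $r=1$. This case says that $J$ is the matrix of multiplication by $f$ in the basis $\chi^{\rho}/\dim(\rho)$ of the class functions. Therefore $J^r$ is the matrix of multiplication by $f^r$.
\end{proof}

Theorem \ref{main1} does not require the chain at all.

\begin{proof}[Proof of Theorem \ref{main1}]
Let $\phi(g)=f_H(g)^r$ for $g \neq 1$, and $\phi(1)=0$. The identity element contributes exactly $\pi(\rho)$ to $\dim(\rho) \langle \chi^{\rho}, f_H^r \rangle$, so the sum to be bounded is $\sum_{\rho} \dim(\rho) |\langle \chi^{\rho},\phi \rangle|$. By the Cauchy-Schwarz inequality, the relation $\sum_{\rho} \dim(\rho)^2=|G|$, and Parseval's identity, this is at most $|G|^{1/2} \langle \phi,\phi \rangle^{1/2}$. Since $0 \leq \phi \leq \beta^r$, the result follows.
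\end{proof}

\section{Symmetric groups} \label{symmetric}

This section proves the main theorem. We identify the simple root $\epsilon_i-\epsilon_{i+1}$ of $S_n$ with the number $i$, and compose permutations as functions. For $L \subseteq \{1,\ldots,n-1\}$, let $S_L$ be the parabolic subgroup generated by the transpositions $(i,i+1)$ with $i \in L$, and let
\[ X_L = \{ x \in S_n : x(i)<x(i+1) \mbox{ for all } i \in L \}. \]
In the group algebra, $X_L$ stands for the sum of these $n!/|S_L|$ permutations. The RSK shape $\sh(x)$ is the shape of the tableau obtained by row inserting $x(1),\ldots,x(n)$. The irreducible representations of $S_n$ are indexed as usual by partitions $\lambda$ of $n$, with $(n)$ the trivial one, and their characters are real.

\begin{theorem}[{\cite[Theorem 3.1]{F2}}] \label{main2}
Let $p_L \geq 0$ satisfy $\sum_L p_L=1$, and put $J=\sum_L p_L J_{S_L}$. Let $r \geq 0$, and let $x$ be a random permutation with distribution
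\begin{equation} \label{shuffle}
\Big( \sum_L \frac{p_L |S_L|}{n!} X_L \Big)^r.
\end{equation}
Then $\pp(\sh(x)=\lambda) = J^r((n),\lambda)$ for every partition $\lambda$ of $n$.
\end{theorem}

Here are the two textbook facts which we quote. Let $K_{\lambda \mu}$ be the number of semistandard tableaux of shape $\lambda$ and content $\mu$.

\begin{itemize}
\item {\it The RSK bijection} \cite[Theorem 7.11.5]{St1}. Two-line arrays of positive integers, with columns in lexicographic order, are in bijection with pairs $(P,Q)$ of semistandard tableaux of equal shape. Here $P$ is obtained by row inserting the bottom line, and $Q$ has the same entries as the top line.

\item {\it Young's rule} \cite[Proposition 7.18.7]{St1}. If the orbits of $S_L$ on $\{1,\ldots,n\}$ have sizes $\mu=(\mu_1,\mu_2,\ldots)$, then the multiplicity $\frac{1}{|S_L|} \sum_{h \in S_L} \chi^{\lambda}(h)$ of $\lambda$ in $\Ind_{S_L}^{S_n}(1)$ is $K_{\lambda \mu}$. In particular, $\dim(\lambda)$ is the number of standard tableaux of shape $\lambda$.
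\end{itemize}

A {\it word} is a map $w$ from $\{1,\ldots,n\}$ to a finite totally ordered set. Its {\it rearrangements} are the words $wg=w \circ g$ with $g \in S_n$. A random word $w$ is {\it exchangeable} if $wg$ has the same distribution as $w$ for every $g$. The {\it sorting permutation} $s(w)$ is the unique $x \in S_n$ for which
\[ i \mapsto \big( w(x(i)), \, x(i) \big) \]
is lexicographically increasing. It lists the positions of $w$ in order of their letters, breaking ties from left to right. For instance $s(2121)=2413$.

Let $a$ be a weakly increasing word and $L=\{i : a(i)=a(i+1)\}$; every $L$ arises in this way. If $w$ is a uniformly chosen rearrangement of $a$, then
\begin{equation} \label{one}
s(w) \mbox{ is uniform on } X_L, \qquad \mbox{and} \qquad \pp(wg=w)=f_{S_L}(g).
\end{equation}
Indeed, $s(w)=x$ means that $wx=a$ and $x \in X_L$, so $s$ is a bijection from the rearrangements of $a$ to $X_L$, with inverse $x \mapsto ax^{-1}$. For the second assertion, write $w=at$ with $t$ uniform on $S_n$. The stabilizer of $a$ is $S_L$, so $wg=w$ exactly when $tgt^{-1} \in S_L$.

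\begin{lemma} \label{shape}
If $w$ is an exchangeable random word, then
\[ \pp(\sh(s(w))=\lambda) = \frac{\dim(\lambda)}{n!} \sum_{g \in S_n} \chi^{\lambda}(g) \, \pp(wg=w). \]
\end{lemma}

\begin{proof}
Both sides are linear in the distribution of $w$, so we may assume that $w$ is a uniform rearrangement of one weakly increasing word $a$. Rename its letters $1,2,\ldots$ in order, and let $\mu$ be its content and $L$ be as above. For $x \in S_n$, the array with top line $a$ and bottom line $x$ is in lexicographic order exactly when $x \in X_L$. So RSK matches $X_L$ with the pairs $(P,Q)$ of equal shape in which $P$ is standard and $Q$ has content $\mu$. By (\ref{one}), Young's rule, and (\ref{sum}), the left side is therefore
\[ \frac{\dim(\lambda) K_{\lambda \mu}}{n!/|S_L|} = \frac{\dim(\lambda)}{n!} \sum_{h \in S_L} \chi^{\lambda}(h) = \frac{\dim(\lambda)}{n!} \sum_{g \in S_n} \chi^{\lambda}(g) f_{S_L}(g). \]
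By (\ref{one}), this is the right side.
\end{proof}

\begin{lemma} \label{radix}
Let $u,v$ be independent exchangeable words, and let $w(i)=(u(i),v(i))$, with pairs ordered lexicographically. Then $w$ is exchangeable, and $s(w)$ has the same distribution as $s(v)s(u)$.
\end{lemma}

\begin{proof}
By independence $(ug,vg)$ is distributed as $(u,v)$, so $w$ is exchangeable. Put $y=s(v)$ and $z=s(uy)$. By definition, the maps
\[ i \mapsto \big( u(yz(i)), \, z(i) \big) \qquad \mbox{and} \qquad j \mapsto \big( v(y(j)), \, y(j) \big) \]
are strictly increasing. Applying the second map to the last coordinate of the first shows that
\[ i \mapsto \big( u(yz(i)), \, v(yz(i)), \, yz(i) \big) \]
is increasing. That is, $s(w)=yz$. Conditionally on $v$, the permutation $y$ is constant, so $uy$ is distributed as $u$. Hence $z$ is independent of $y$ and distributed as $s(u)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
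The case $r=0$ holds because the identity has shape $(n)$. For $r \geq 1$, generate independent words $u_1,\ldots,u_r$, each by choosing $L$ with probability $p_L$ and then a random word as in (\ref{one}). Each $u_k$ is exchangeable, $s(u_k)$ has distribution $\sum_L \frac{p_L |S_L|}{n!} X_L$, and $\pp(u_k g=u_k)=f(g)$, where $f=\sum_L p_L f_{S_L}$. Define
\[ w(i) = \big( u_r(i),\ldots,u_1(i) \big), \]
with $r$-tuples ordered lexicographically. By Lemma \ref{radix} and induction, $w$ is exchangeable and $s(w)$ is distributed as $s(u_1) \cdots s(u_r)$, that is, as (\ref{shuffle}). A permutation fixes $w$ exactly when it fixes every $u_k$, so $\pp(wg=w)=f(g)^r$. Lemmas \ref{shape} and \ref{chain} now give
\[ \pp(\sh(s(w))=\lambda) = \dim(\lambda) \langle \chi^{\lambda}, f^r \rangle = J^r((n),\lambda). \qedhere \]
\end{proof}

{\bf Remarks:}

\begin{enumerate}
\item The two quoted facts say nothing about products, either of permutations or of characters. Given the RSK bijection, Young's rule is equivalent to the case $r=1$ of Theorem \ref{main2}. The passage from one step to $r$ steps is proved in full above.

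\item Shuffles which cut the deck and interleave the packets, such as top to random, are the inverses of the sorting moves used here. Since $\sh(x)=\sh(x^{-1})$ \cite[Theorem 7.13.1]{St1}, the theorem applies to them as well.
\end{enumerate}

The word $w$ also gives the application to tensor powers. In the next result, the first inequality is \cite[Corollary 3.2]{F2}. The second is a known bound \cite{BrD}, which we prove by the method of \cite{AD}.

\begin{cor} \label{totvar}
Let $n \geq 2$ and $r \geq 1$, let $f=\sum_L p_L f_{S_L}$, and let $t$ be a transposition. Let $tv(r)$ be the total variation distance between (\ref{shuffle}) and the uniform distribution on $S_n$. Then
\[ \frac{1}{2} \sum_{\lambda} \big| \dim(\lambda) \langle \chi^{\lambda}, f^r \rangle - \pi(\lambda) \big| \leq tv(r) \leq \binom{n}{2} f(t)^r. \]
\end{cor}

\begin{proof}
The shape of a uniform permutation has distribution $\pi$, and passing to shapes cannot increase total variation distance. This gives the first inequality. Conditionally on having distinct letters, $w$ is still exchangeable, and then $s(w)$ is uniform on $S_n$ by (\ref{one}) with $L$ empty. So $tv(r)$ is at most the chance that two letters of $w$ agree. This happens exactly when one of the $\binom{n}{2}$ transpositions fixes $w$.
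\end{proof}

{\bf Example: The defining representation}

Take $p_L=1$ for $L=\{2,\ldots,n-1\}$. Then $a=12 \cdots 2$, so each word $u_k$ marks one card, and $f(g)$ is the proportion of points fixed by $g$. The permutation $s(w)$ lists the marked cards, the most recently marked first, followed by the others in their original order. This is the deck after $r$ random to top moves.

For $n=3$ and $r=2$, the nine equally likely decks are the six elements of $S_3$ together with second copies of $123$, $213$ and $312$. The shapes $(3)$, $(2,1)$, $(1,1,1)$ thus have probabilities $\frac{2}{9}$, $\frac{6}{9}$, $\frac{1}{9}$. These are the values of $\dim(\lambda) \langle \chi^{\lambda}, f^2 \rangle$, namely $\frac{1}{6}(1+\frac{3}{9})$, $\frac{2}{6}(2+0)$ and $\frac{1}{6}(1-\frac{3}{9})$.

For general $n$ one has $f(t)=1-\frac{2}{n}$, so the bound in Corollary \ref{totvar} is at most $\frac{1}{2}e^{-2c}$ once $r \geq n \log(n)+cn$. Fulman \cite{F3} later showed that the shape has a cutoff at $\frac{1}{2} n \log(n)$.

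\end{document}
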